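\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
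\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Categorical minimal models of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every projective terminal threefold has a resolution whose derived category consists of an exceptional collection and a weakly crepant categorical resolution, and that the second piece is preserved by every flop. This attaches smooth and proper categories to the birational class of any non-uniruled threefold. We apply the result to the birational invariance of Griffiths components.
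\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blowing up a smooth projective threefold adds to its derived category either two exceptional objects or the derived category of a curve~\cite{O92}. Kuznetsov calls an indecomposable semiorthogonal component of a threefold a \emph{Griffiths component} if it does not embed into the derived category of a smooth projective variety of dimension at most one (\cite{K16}, \cite[Definition~A.1]{K22}). One would like these components to be birational invariants, and~\cite[Corollary~1.8]{K22} gives evidence for this among Fano threefolds. Since the Jordan--H\"older property fails~\cite{K13}, one first has to say which decompositions to use. The natural choice, going back to Bondal and Orlov~\cite{BO}, is to follow the minimal model program. For a non-uniruled threefold all Griffiths components should then lie in one category, attached to a minimal model and independent of that model.

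If the minimal models are smooth, their derived categories play this role, by Bridgeland's theorem on flops~\cite{Br}. In general a minimal model~$X$ has terminal singularities. The derived category of its canonical covering stack~$\cX$ is still invariant under flops, by J.-C.~Chen~\cite{ChJC} and Kawamata~\cite{Ka}. But if~$\cX$ is singular, this category is not proper, so it is not a component of the derived category of any smooth projective variety. The goal of this paper is to construct a replacement which \emph{is} such a component, for all terminal singularities, and to prove that it is invariant under all flops.

We use the following resolutions. A projective birational morphism $g\colon Y\to X$ of terminal threefolds is a {\sf $w$-morphism} if its exceptional locus is a prime divisor~$E$, the image~$g(E)$ is a singular point, $-K_Y$ is $g$-ample, and
\begin{equation}\label{eq:discrepancy}
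K_Y=g^*K_X+\tfrac1rE,
\end{equation}
where $r\ge1$ is the index of~$K_X$ at~$g(E)$. A {\sf feasible resolution of length~$m$} is a chain of $w$-morphisms $\tX=X_m\to\dots\to X_0=X$ with~$\tX$ smooth. Every terminal threefold has one, by a theorem of J.\,A.~Chen~\cite{ChJA} that builds on work of Hayakawa~\cite{Ha}.

\begin{theorem}\label{thm:existence}
Let $X$ be a projective threefold with terminal singularities and let $\tX\to X$ be a feasible resolution of length~$m$. There is a semiorthogonal decomposition
\begin{equation}\label{eq:main}
\bD(\tX)=\langle\cE_m,\dots,\cE_1,\cD(\tX/X)\rangle,
\end{equation}
where the $\cE_i$ are exceptional objects and $\cD(\tX/X)$ is a weakly crepant categorical resolution of the canonical covering stack~$\cX$.
\end{theorem}

Our main result is the invariance of the last component.

\begin{theorem}\label{thm:flop}
Let $X\dashrightarrow X^+$ be a flop of projective terminal threefolds. For every feasible resolution $\tX\to X$ there is a feasible resolution $\tX^+\to X^+$ of the same length such that
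\[
\cD(\tX/X)\simeq\cD(\tX^+/X^+).
\]
\end{theorem}

Birational $\QQ$-factorial minimal models are connected by flops~\cite{Ko89}, so we obtain the following.

\begin{corollary}\label{cor:minimal}
Let $X$ be a $\QQ$-factorial minimal model of a non-uniruled threefold. The set of equivalence classes of the smooth and proper categories $\cD(\tX/X)$, where $\tX$ runs through the feasible resolutions, is nonempty and depends only on the birational class of~$X$.
\end{corollary}

\begin{remark}
The threefolds $\tX$ and $\tX^+$ need not be $K$-equivalent, so Theorem~\ref{thm:flop} does not reduce to the theorem on smooth flops. For example, let $X$ and $X^+$ be the blowups of $xy=w(z^2+w^3)$ in the ideals $(x,w)$ and $(y,w)$. Each has one singular point, which is resolved by one blowup. The two exceptional divisors give $(x,y,z,w)$ the weights $(2,1,1,1)$ and $(1,2,1,1)$. Thus the map $\tX\dashrightarrow\tX^+$ contracts a divisor.
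\end{remark}

Say that $X$ has {\sf type~$\mathrm A$} if each of its singular points is formally $xy=z^2+w^k$ for some $k\ge2$. Repeatedly blowing up the singular points then gives a feasible resolution, and we write $\cD(X)$ for the corresponding category. For these threefolds we can also follow divisorial contractions.

\begin{theorem}\label{thm:mmp}
Let $X$ be a smooth projective threefold and let $X=X_0\dashrightarrow\dots\dashrightarrow X_n$ be a sequence of $K$-negative extremal divisorial contractions and flops in which all the $X_i$ are Gorenstein. Then $X_n$ has type~$\mathrm A$, and
\[
\bD(X)=\langle\cR,\cD(X_n)\rangle,
\]
where $\cR$ has a semiorthogonal decomposition into exceptional objects and derived categories of smooth projective curves.
\end{theorem}

\begin{corollary}\label{cor:griffiths}
Let $X$ and $X'$ be birational smooth projective non-uniruled threefolds, each admitting a minimal model program all of whose terms are Gorenstein. Then $\bD(X)=\langle\cR,\cD\rangle$ and $\bD(X')=\langle\cR',\cD'\rangle$, where $\cD\simeq\cD'$ and $\cR$, $\cR'$ decompose into exceptional objects and derived categories of curves. Hence any decomposition of $\cD$ into indecomposable components gives decompositions of $\bD(X)$ and $\bD(X')$ with the same Griffiths components.
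\end{corollary}

The proof of Theorem~\ref{thm:flop} has two ingredients. The first is valid in any dimension: a weakly crepant resolution $\cD$ of $\cX$ is the fiber product
\[
\cD\simeq\bD(\cX)\times_{\Dsg(\cX)}\big(\cD/\Perf(\cX)\big),
\]
see Theorem~\ref{thm:fiber}. Here $\Dsg(\cX)$ is the singularity category. Both it and $\cD/\Perf(\cX)$ only see formal neighborhoods of the singular points. The second ingredient is a computation of the flop functor on singularity categories. Up to a twist and a shift, it is induced by isomorphisms between the singular germs of $X$ and $X^+$ (Propositions~\ref{prop:double} and~\ref{prop:cA}). These isomorphisms do not come from the birational map $X\dashrightarrow X^+$, and we use them to transport the resolution.

Weakly crepant resolutions were introduced in~\cite{K08}, where they are constructed from Lefschetz decompositions of a smooth exceptional divisor. Nodes and $A_2$-points are studied further in~\cite{CGG,KS,Fi}. Our inductive step adapts the idea of~\cite{K08} to singular exceptional divisors and non-Gorenstein points. Quotients like $\cD/\Perf(\cX)$ are the relative singularity categories of Burban--Kalck and Kalck--Yang, see~\cite{KY}. That terminal flops preserve the analytic types of singularities is a theorem of Koll\'ar~\cite{Ko89}, and singularity categories of $cA$ partial resolutions were described by Iyama and Wemyss~\cite{IW}. Our computation of the flop functor combines Koll\'ar's involution with Van den Bergh's tilting bundles~\cite{VdB} and Kn\"orrer's treatment of double covers~\cite{Kn}.

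\begin{remark}
These results fall short of the birational invariance of Griffiths components for all smooth threefolds. We do not treat flips, or divisorial contractions of non-Gorenstein threefolds other than $w$-morphisms. We also do not prove that different feasible resolutions of one threefold give equivalent categories, which is why Corollary~\ref{cor:minimal} speaks of a set. On the other hand, H.-K.~Chen~\cite{ChHK} connects any resolution of a threefold to one of minimal Picard number by smooth blowdowns and by desingularized flops. Theorem~\ref{thm:flop} describes the effect of a desingularized flop on derived categories, for matching choices of the resolutions.
\end{remark}

\medskip

In \S\ref{sec:crepant} we discuss weakly crepant resolutions and prove the fiber product formula. In \S\ref{sec:feasible} we prove Theorem~\ref{thm:existence} and give a criterion for a derived equivalence to lift to our resolutions. In \S\ref{sec:flops} we verify this criterion for flops. In \S\ref{sec:mmp} we prove Theorem~\ref{thm:mmp} and Corollary~\ref{cor:griffiths}.

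\medskip
\noindent{\bf Conventions.}
We work over $\CC$ and write $\bD(-)$ for the bounded derived category of coherent sheaves. Categories are $\CC$-linear idempotent complete stable $\infty$-categories (equivalently, dg categories up to Morita equivalence). In particular, Verdier quotients are idempotent completed, and fiber products are homotopy fiber products.

\section{Weakly crepant resolutions}\label{sec:crepant}

In this section we express crepancy in terms of the Serre functor and show that a weakly crepant resolution is determined by its quotient by the perfect complexes.

\subsection{Canonical covering stacks}\label{ss:stacks}

Let $X$ be a projective terminal threefold. Its singular set is finite. Near a point of index $r$, the {\sf canonical covering stack} $\cX\to X$ is the quotient of the index one cover by $\mu_r$, see~\cite{Ka}. It is a Gorenstein Deligne--Mumford stack, and each stabilizer acts faithfully on the fiber of $\omega_\cX$.

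Fix a positive integer $N$ divisible by all the indices under consideration, and set
\[
\cV=\bigoplus_{i=0}^{N-1}\omega_\cX^i,\qquad
\cA=\cEnd\Big(\bigoplus_{i=0}^{N-1}\cO_X(iK_X)\Big).
\]
The fibers of $\cV$ contain all characters of the stabilizers. Therefore the pushforward of $\cHom(\cV,-)$ to $X$ identifies coherent sheaves on $\cX$ with coherent right $\cA$-modules. The category $\Perf(\cX)$ is generated by the line bundles $\omega_\cX^i\otimes L$, where $L$ is a line bundle on $X$. With $\bS=-\otimes\omega_\cX[3]$, Serre duality gives
\begin{equation}\label{eq:serre}
\RHom(P,F)^\vee\cong\RHom(F,\bS P),\qquad P\in\Perf(\cX),\quad F\in\bD(\cX).
\end{equation}

\subsection{Crepancy and the Serre functor}

Write $\cP=\Perf(\cX)$. The rest of this section uses only~\eqref{eq:serre}, so it applies equally to projective Gorenstein varieties of any dimension.

\begin{definition}[cf.~\cite{K08}]
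A {\sf categorical resolution} of $\cX$ is a smooth and proper category $\cD$ with a fully faithful functor $\pi^*\colon\cP\to\cD$, a functor $\pi_*\colon\cD\to\bD(\cX)$, and an adjunction $\RHom(\pi^*P,F)\cong\RHom(P,\pi_*F)$. Then $\pi_*\pi^*P\cong P$. The resolution is {\sf weakly crepant} if, in addition, $\pi_*$ induces isomorphisms $\RHom(F,\pi^*P)\cong\RHom(\pi_*F,P)$.
\end{definition}

\begin{lemma}\label{lem:serre}
Let $\cD$ be a categorical resolution whose Serre functor satisfies $\bS_\cD(\pi^*\cP)\subset\pi^*\cP$. Then $\cD$ is weakly crepant, $\bS_\cD\pi^*\cong\pi^*\bS$, and $\pi_*\bS_\cD\cong\bS\pi_*$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, the composition
\begin{multline*}
\RHom(F,\pi^*P)\to\RHom(\pi_*F,P)\cong\RHom(\bS^{-1}P,\pi_*F)^\vee\\
\cong\RHom(\pi^*\bS^{-1}P,F)^\vee\cong\RHom(F,\bS_\cD\pi^*\bS^{-1}P)
\end{multline*}
is induced by a morphism $\theta_P\colon\pi^*P\to\bS_\cD\pi^*\bS^{-1}P$, natural in $P$. The first arrow is an isomorphism when $F\in\pi^*\cP$. Both the source and the target of $\theta_P$ lie in $\pi^*\cP$, so $\theta_P$ is an isomorphism. Hence the first arrow is an isomorphism for every $F$. This proves the first two assertions. The third follows by taking right adjoints in $\bS_\cD^{-1}\pi^*\cong\pi^*\bS^{-1}$.
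\end{proof}

\subsection{The fiber product formula}

We identify $\cP$ with $\pi^*\cP\subset\cD$ and write $\Dsg(\cX)=\bD(\cX)/\cP$.

\begin{theorem}\label{thm:fiber}
If $\cD$ is a weakly crepant categorical resolution of $\cX$, then the following square is cartesian:
\[
\begin{CD}
\cD @>>> \cD/\cP\\
@V{\pi_*}VV @VVV\\
\bD(\cX) @>>> \Dsg(\cX).
\end{CD}
\]
\end{theorem}

\begin{proof}
For any category $\cC$ containing $\cP$ as a thick subcategory, the construction of the quotient in~\cite[\S3]{Dr} gives a functorial triangle
\begin{equation}\label{eq:drinfeld}
\RHom_\cC(-,F')\otimes^{\mathbf L}_\cP\RHom_\cC(F,-)\to\RHom_\cC(F,F')\to\RHom_{\cC/\cP}(F,F').
\end{equation}
Its first term involves only morphisms from and to objects of $\cP$. By adjunction and weak crepancy, $\pi_*$ induces an isomorphism on this term. Therefore the square is cartesian on morphism complexes. In other words, the functor from $\cD$ to the fiber product $\cF$ is fully faithful.

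The kernel of the projection $\cF\to\cD/\cP$ is $\cP$. The projection $\cF\to\bD(\cX)$ induces isomorphisms on morphisms from and to objects of $\cP$. Comparing the triangles~\eqref{eq:drinfeld} for $\cF$ and $\bD(\cX)$, we see that $\cF/\cP\to\cD/\cP$ is fully faithful. The composition $\cD/\cP\to\cF/\cP\to\cD/\cP$ is the identity, so both functors are equivalences. Thus $\cD\subset\cF$ is a thick subcategory which contains $\cP$ and generates $\cF/\cP$. It follows that $\cD=\cF$.
\end{proof}

\section{Feasible resolutions}\label{sec:feasible}

In this section we construct the categories $\cD(\tX/X)$. In \S\ref{ss:step} we study one $w$-morphism, in \S\ref{ss:sod} we prove Theorem~\ref{thm:existence}, and in \S\ref{ss:local} we localize the construction.

\subsection{One $w$-morphism}\label{ss:step}

Let $g\colon Y\to X$ be a $w$-morphism contracting $E$ to a point $x$ of index $r$, and let $\cY$ be the canonical covering stack of $Y$. By~\eqref{eq:discrepancy} we have $E\sim rK_Y$ over a neighborhood of $x$. In particular, $E$ defines a Cartier divisor on $\cY$.

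\begin{lemma}\label{lem:vanishing}
We have $\mathbf Rg_*\cO_Y(kK_Y)=\cO_X(kK_X)$ for $-r<k\le r$, and $\mathbf Rg_*\cO_Y(-E)=\mathfrak m_x$.
\end{lemma}

\begin{proof}
View a local section of $\cO_X(kK_X)$ as a rational section of $\cO_Y(kK_Y)$. Its order along $E$ is an integer, and it is at least $k/r>-1$. Hence $g_*\cO_Y(kK_Y)=\cO_X(kK_X)$. Also $g_*\cO_Y(-E)=\mathfrak m_x$. Since $-K_Y$ is $g$-ample, Kawamata--Viehweg vanishing for $\QQ$-Cartier Weil divisors kills the higher direct images of $\cO_Y(kK_Y)$ for all $k\le1$. This covers $\cO_Y(-E)$ as well.

Let $2\le k\le r$. The sheaves $\cO(jK)$ on $X$ and $Y$ are Cohen--Macaulay~\cite[Corollary~5.25]{KM}. Since $-r<1-k<0$, Grothendieck duality and the previous case give
\begin{align*}
\mathbf Rg_*\cO_Y(kK_Y)&\cong\mathbf Rg_*\mathbf R\cHom(\cO_Y((1-k)K_Y),\omega_Y)\\
&\cong\mathbf R\cHom(\cO_X((1-k)K_X),\omega_X)\cong\cO_X(kK_X).\qedhere
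\end{align*}
\end{proof}

Consider the vector bundle
\[
\cV^\sharp=\bigoplus_{i=0}^{N-1}\omega_\cY^i(-\lfloor i/r\rfloor E)
\]
on $\cY$, and let $q\colon\cY\to X$ be the projection. Over a neighborhood of $x$, the bundle $\cV^\sharp$ is a sum of copies of $\omega_\cY^i$ with $0\le i<r$. So Lemma~\ref{lem:vanishing} gives $\mathbf Rq_*\cEnd(\cV^\sharp)=\cA$. Using \S\ref{ss:stacks}, we obtain adjoint $\Perf(X)$-linear functors
\begin{align*}
g^\sharp&=q^{-1}(-)\otimes^{\mathbf L}_{q^{-1}\cA}\cV^\sharp\colon\Perf(\cX)\to\Perf(\cY),\\
g_\sharp&=\mathbf Rq_*\cHom(\cV^\sharp,-)\colon\bD(\cY)\to\bD(\cX).
\end{align*}
Both are the identity away from $x$, and $g^\sharp$ is fully faithful. For $i\in\ZZ$ and a line bundle $L$ on $X$ we have
\begin{equation}\label{eq:sharp}
g^\sharp(\omega_\cX^i\otimes L)\cong\omega_\cY^i(-\lfloor i/r\rfloor E)\otimes q^*L.
\end{equation}

\begin{lemma}\label{lem:exceptional}
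The object $\cO_E(E)\in\Perf(\cY)$ is exceptional, and $g_\sharp\cO_E(E)=0$.
\end{lemma}

\begin{proof}
Over a neighborhood of $x$ there are exact sequences
\[
0\to\omega_\cY^{-i}\to\omega_\cY^{r-i}\to\cO_E(E)\otimes\omega_\cY^{-i}\to0.
\]
For $0\le i<r$, the functor $\mathbf Rq_*$ takes the first arrow to an isomorphism, by Lemma~\ref{lem:vanishing}. Thus $g_\sharp\cO_E(E)=0$. In particular $\RHom(\cO_\cY,\cO_E(E))=0$, and hence
\[
\RHom(\cO_E(E),\cO_E(E))\cong\RHom(\cO_\cY(E),\cO_E(E))\cong\mathbf R\Gamma(\cO_E).
\]
The last complex is $\cO_X/\mathfrak m_x=\CC$, again by Lemma~\ref{lem:vanishing}.
\end{proof}

\subsection{The semiorthogonal decomposition}\label{ss:sod}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:existence}}]
By induction on $m$ we construct~\eqref{eq:main}, together with $\Perf(X)$-linear functors $\pi_X^*$ and $\pi_{X*}$ that make $\cD(\tX/X)$ a categorical resolution satisfying the hypothesis of Lemma~\ref{lem:serre}. For $m=0$ we take $\bD(X)$.

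Let $m>0$, let $g\colon Y=X_1\to X$ be the first $w$-morphism, and set $\cD_Y=\cD(\tX/Y)$. The object $\cE_1=\pi_Y^*\cO_E(E)$ is exceptional by Lemma~\ref{lem:exceptional}. Define $\cD_X=\cD(\tX/X)$ by the decomposition
\[
\cD_Y=\langle\cE_1,\cD_X\rangle.
\]
This gives~\eqref{eq:main}, and $\cD_X$ is smooth and proper because it is admissible in $\bD(\tX)$. Set
\[
\pi_X^*=\pi_Y^*g^\sharp,\qquad\pi_{X*}=g_\sharp\pi_{Y*}|_{\cD_X}.
\]
The functor $\pi_X^*$ takes values in $\cD_X$ because $g_\sharp\cO_E(E)=0$. Thus $\cD_X$ is a categorical resolution of $\cX$.

The Serre functor of $\cD_X$ is $\bS_{\cD_Y}$ followed by the right adjoint of the inclusion $\cD_X\subset\cD_Y$. This adjoint kills $\cE_1$. Let $P=\omega_\cX^i\otimes L$. By the induction hypothesis and Lemma~\ref{lem:serre},
\[
\bS_{\cD_Y}\pi_X^*P\cong\pi_Y^*(g^\sharp P\otimes\omega_\cY)[3].
\]
If $r\nmid i+1$, then $g^\sharp P\otimes\omega_\cY\cong g^\sharp(P\otimes\omega_\cX)$ by~\eqref{eq:sharp}. If $r\mid i+1$, the line bundle $g^\sharp(P\otimes\omega_\cX)$ is trivial near $E$, and~\eqref{eq:sharp} gives an exact sequence
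\[
0\to g^\sharp(P\otimes\omega_\cX)\to g^\sharp P\otimes\omega_\cY\to\cO_E(E)\to0.
\]
In both cases $\bS_{\cD_X}\pi_X^*P\cong\pi_X^*\bS P$. These objects $P$ generate $\Perf(\cX)$, so Lemma~\ref{lem:serre} applies.
\end{proof}

\subsection{Localization}\label{ss:local}

Write $\cD=\cD(\tX/X)$ and let $\Sigma$ be the singular set of $X$. A subscript $x$ or $\Sigma$ denotes the subcategory of objects supported over $x$ or over $\Sigma$. For $x\in\Sigma$, the functor $\pi_*$ induces
\[
\rho_x\colon\Delta_x=\cD_x/\cP_x\longrightarrow\cS_x=\bD_x(\cX)/\cP_x.
\]

\begin{lemma}\label{lem:local}
\begin{enumerate}[label={\textup{(\roman*)}}]
\item The natural functors $\bigoplus_{x\in\Sigma}\Delta_x\to\cD/\cP$ and $\bigoplus_{x\in\Sigma}\cS_x\to\Dsg(\cX)$ are equivalences.
\item The functor $\rho_x$ depends only on the base change of the feasible resolution to $\Spec\widehat\cO_{X,x}$. The category $\cS_x$ is the singularity category of the corresponding base change of $\cX$.
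\item For all $a,b\in\ZZ$, the autoequivalence $-\otimes\omega_\cX^a[b]$ of $\cS_x$ lifts through $\rho_x$ to an autoequivalence of $\Delta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We treat $\cD$; the argument for $\bD(\cX)$ is the same with $\pi_*$ omitted. Since $\cD_\Sigma=\bigoplus\cD_x$, we must show that $\cD_\Sigma/\cP_\Sigma\to\cD/\cP$ is an equivalence.

Quasicoherent complexes supported over $\Sigma$ are compactly generated by $\cP_\Sigma$. So for $P\in\cP$ and $F\in\cD_\Sigma$, every morphism $P\to\pi_*F$ factors through $\cP_\Sigma$. By adjunction, so does every morphism $\pi^*P\to F$. By Verdier's criterion the functor is fully faithful.

Now let $F\in\cD$. The complex $\pi_*F$ is perfect outside $\Sigma$. By the Thomason--Neeman localization theorem~\cite[Theorem~2.1]{Ne}, there are $P\in\cP$ and a morphism $P\to\pi_*(F\oplus F[1])$ which is an isomorphism outside $\Sigma$. The cone of the adjoint morphism $\pi^*P\to F\oplus F[1]$ lies in $\cD_\Sigma$. Hence in $\cD/\cP$ the object $F$ is a direct summand of an object of $\cD_\Sigma$.

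(ii) The constructions of \S\ref{ss:step} and \S\ref{ss:sod} commute with flat base change to $\Spec\widehat\cO_{X,x}$. This base change induces equivalences on bounded coherent complexes and on perfect complexes supported over $x$ (\cite[Theorem~2.6.3]{TT}, see also~\cite{O11}). The last assertion follows by applying the argument of (i) after base change.

(iii) The Serre functor $\bS_\cD$ and its inverse preserve $\cD_x$, because each $\cE_i$ is supported over a single point of $X$. By Lemma~\ref{lem:serre}, $\bS_\cD$ induces an autoequivalence of $\Delta_x$ lifting $-\otimes\omega_\cX[3]$. Take its powers and shifts.
\end{proof}

Each step of a feasible resolution is the blowup of an ideal supported at a point, and the conditions defining a $w$-morphism can be checked after completion. Therefore a bijection $x\mapsto x^+$ between the singular points of $X$ and $X^+$, together with isomorphisms $\varphi_x$ of the formal germs, transports each feasible resolution of $X$ to a feasible resolution of $X^+$ of the same length.

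\begin{proposition}\label{prop:lift}
In this situation, let $\Phi\colon\bD(\cX)\to\bD(\cX^+)$ be an equivalence identifying the perfect complexes. Assume that for each $x\in\Sigma$ the induced functor $\cS_x\to\Dsg(\cX^+)$ is isomorphic to $\varphi_{x*}(-\otimes\omega_\cX^{a_x}[b_x])$ for some $a_x,b_x\in\ZZ$. Then there is an equivalence $\widetilde\Phi\colon\cD(\tX/X)\to\cD(\tX^+/X^+)$ with $\pi_*\widetilde\Phi\cong\Phi\pi_*$ and $\widetilde\Phi\pi^*\cong\pi^*\Phi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, the equivalence $\Dsg(\cX)\to\Dsg(\cX^+)$ induced by $\Phi$ lifts to an equivalence $\bigoplus\Delta_x\to\bigoplus\Delta_{x^+}$. Thus the two diagrams whose fiber products are computed in Theorem~\ref{thm:fiber} are equivalent. In the fiber product, $\pi_*$ is the first projection and $\pi^*P=(P,0)$, which gives the compatibilities.
\end{proof}

\section{Flops}\label{sec:flops}

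In this section we check that flops satisfy the hypothesis of Proposition~\ref{prop:lift}. By a flop we mean a diagram of projective terminal threefolds
\[
X\xrightarrow{\ h\ }W\xleftarrow{\ h^+}X^+,
\]
where $h$ and $h^+$ are small crepant birational morphisms, and some $h$-ample divisor $D$ has $\QQ$-Cartier $h^+$-antiample strict transform.

\subsection{The flop functor}\label{ss:functor}

Fix a point of $W$ over which $h$ is not an isomorphism. Let $r$ be its index, put $G=\mu_r$, and let $R$ be the completed local ring of the index one cover. This is an isolated compound Du Val singularity. Over the completion of $W$, the stacks $\cX$ and $\cX^+$ become $[Y/G]$ and $[Y^+/G]$, where
\[
Y=\Proj\bigoplus_{k\ge0}R(kD),\qquad Y^+=\Proj\bigoplus_{k\ge0}R(-kD)
\]
are small Gorenstein modifications of $\Spec R$. On these stacks, twisting by a character of $G$ is the same as tensoring with a power of the canonical bundle.

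We use the following results of Van den Bergh~\cite[\S\S3.2, 4.3, 4.4]{VdB}. Let $L$ be an ample globally generated line bundle on $Y$. Choose an extension $0\to L^{-1}\to\cN\to\cO_Y^{\oplus k}\to0$ with $H^1(\cN)=0$, and put $\cG=\cO_Y\oplus\cN$.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item The bundle $\cG$ is tilting and $\cG^\vee$ is globally generated. Every vector bundle with globally generated dual and vanishing $H^1$ is a direct summand of a sum of copies of $\cG$.
\item The reflexive strict transform $\cG^+$ of $\cG$ on $Y^+$ is a globally generated tilting bundle.
\item The $R$-modules $M=H^0(\cG)=H^0(\cG^+)$ and $\Lambda=\End(\cG)=\End_R(M)=\End(\cG^+)$ are maximal Cohen--Macaulay.
\end{enumerate}

This construction globalizes. The morphisms $h$ and $h^+$ induce representable morphisms to the canonical covering stack $\cW$ of $W$. Let $L$ be very ample on $X$. The sheaf $\mathbf R^1h_*L^{-1}$ on $\cW$ has finite support. Choose a vector bundle $V$ on $\cW$ that surjects onto it and is so negative that $H^2(\cW,V^\vee\otimes h_*L^{-1})=0$. The surjection then comes from an extension $0\to L^{-1}\to\cN\to h^*V\to0$ on $\cX$, and $\mathbf R^1h_*\cN=0$.

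By (a)--(c), the bundle $\cG=\cO\oplus\cN$ and its strict transform $\cG^+$ are tilting relative to $\cW$ and have the same sheaf of endomorphism algebras. We obtain a $\Perf(\cW)$-linear equivalence
\[
\Phi\colon\bD(\cX)\to\bD(\cX^+),\qquad\Phi(\cG)=\cG^+.
\]
It identifies the perfect complexes, commutes with completion on $W$, and is the identity away from the flopping curves. If a vector bundle is, over each completion, a summand of a sum of copies of $\cG$, then $\Phi$ takes it to its strict transform.

By the classification of terminal singularities (\cite{Mo}, \cite[(6.1)]{Re}), one of the following holds.
\begin{enumerate}[label={\textup{(\Roman*)}}]
\item $R=R_0[x]/(x^2-f)$, where $R_0=\CC[[y,z,w]]$ is $G$-stable, $f\in R_0$, and $x$ is a $G$-eigenvector.
\item $R=\CC[[x,y,z,w]]/(xy-f(z,w))$, where $G$ acts with weights $(a,-a,1,0)$, $\gcd(a,r)=1$, and $f$ is invariant and reduced with $f(0,w)\neq0$.
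\end{enumerate}
Indeed, (I) covers $r\le2$ and the types $cD/3$ and $cAx/4$, while (II) is the type $cA/r$. We treat the two cases in turn.

\subsection{Double covers}

Assume (I), and let $\iota$ be the involution $x\mapsto-x$, which commutes with $G$. The divisor $D+\iota^*D$ is pulled back from $\Spec R_0$, so it is principal. Hence, as in~\cite{Ko89}, $\iota$ lifts to a $G$-equivariant isomorphism $j\colon Y\to Y^+$. Let $\chi$ be the character by which $G$ acts on $x$.

\begin{proposition}\label{prop:double}
The functor $\Dsg([Y/G])\to\Dsg([Y^+/G])$ induced by $\Phi$ is isomorphic to $j_*(-\otimes\chi[1])$.
\end{proposition}

\begin{proof}
Use $\cG$ to identify $\bD([Y/G])$ with the derived category of equivariant right $\Lambda$-modules. Then $j^*\Phi$ is the tensor product with the bimodule $\RHom(\cG,j^*\cG^+)$. The bundle $\cG^\vee\otimes j^*\cG^+$ is globally generated. It has no higher cohomology, because $H^1(\cO_Y)=0$ and the fibers over $\Spec R$ have dimension at most one. So this bimodule is
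\[
T=\Hom_R(M,M^\iota),
\]
where $M^\iota$ is $M$ with $R$ acting through $\iota$.

There is an exact sequence of equivariant $R$-modules, compatible with the action of $\Lambda$ on $M$:
\begin{equation}\label{eq:knorrer}
0\to M\otimes\chi\to R\otimes_{R_0}M\to M^\iota\to0.
\end{equation}
Its maps are $m\mapsto x\otimes m+1\otimes xm$ and $c\otimes m\mapsto\iota(c)m$.

We claim that $\Ext^1_R(M,M)=0$. The module $M$ is locally free on the punctured spectrum $U$ of $R$, and an extension of reflexive modules which splits on $U$ splits. Hence $\Ext^1_R(M,M)$ embeds into $H^1(U,\Lambda)=H^2_{\mathfrak m}(\Lambda)$, which vanishes by~(c). Applying $\Hom_R(M,-)$ to~\eqref{eq:knorrer}, we therefore get an exact sequence of equivariant $\Lambda$-bimodules
\begin{equation}\label{eq:bimodules}
0\to\Lambda\otimes\chi\to M\otimes_{R_0}M^\vee\to T\to0,\qquad M^\vee=\Hom_R(M,R).
\end{equation}
Here we used that $M$ is free over $R_0$.

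Since $R$ is a direct summand of $M$, the modules $M$ and $M^\vee$ are projective as left and right $\Lambda$-modules, respectively. The middle term of~\eqref{eq:bimodules} takes a bounded complex $F$ to $(F\otimes_\Lambda M)\otimes^{\mathbf L}_{R_0}M^\vee$. As $R_0$ is regular, $F\otimes_\Lambda M$ is perfect over $R_0$, so the result is perfect over $\Lambda$. Thus the middle term acts as zero on the singularity category. Now~\eqref{eq:bimodules} shows that $j^*\Phi\cong-\otimes\chi[1]$ there.
\end{proof}

\subsection{Singularities of type $cA/r$}

Assume (II). The involution exchanging $x$ and $y$ need not commute with $G$, so we argue differently. Put $B=\CC[[z,w]]$.

The class group of $R$ is generated by the divisors $\{x=p=0\}$, where $p$ runs through the prime factors of $f$, and the only relation is that their sum is zero~\cite[\S2.2]{Ko91}. Write $D\sim-\sum c_p\{x=p=0\}$ and group the primes by the value of $c_p$, in decreasing order. This gives a factorization $f=f_1\cdots f_n$. The class of $D$ is $G$-invariant, so we may take the $f_i$ to be eigenvectors. They are then invariant, because $f_i(0,w)\ne0$.

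Let $D_i=\{x=f_i=0\}$ and $D_{\le i}=D_1+\dots+D_i$. We use the same notation for strict transforms. The class of $D$ is a positive combination of the classes $-D_{\le i}$ with $1\le i<n$. So $Y$ is the blowup of the ideals $(x,f_1\cdots f_i)$, and $Y^+$ is obtained by reversing the order of the factors (cf.~\cite[\S5]{IW}). They are covered by the charts
\begin{align*}
U_i&\colon\ u_iv_i=f_i,& x&=u_if_1\cdots f_{i-1},& y&=v_if_{i+1}\cdots f_n,\\
U_i^+&\colon\ u_i^+v_i^+=f_i,& x&=u_i^+f_{i+1}\cdots f_n,& y&=v_i^+f_1\cdots f_{i-1}.
\end{align*}
Every singular point, and every point with nontrivial stabilizer, is the origin of a chart. The substitution $(u_i,v_i,z,w)\mapsto(u_i^+,v_i^+,z,w)$ is a $G$-equivariant isomorphism $\varphi_i$ between the formal germs at the origins of $U_i$ and $U_i^+$.

\begin{proposition}\label{prop:cA}
On the summand of $\Dsg([Y/G])$ belonging to the origin of $U_i$, the functor $\Phi$ is isomorphic to $\varphi_{i*}$ up to a twist by a character of $G$.
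\end{proposition}

\begin{proof}
The line bundle $\cO_Y(D_{\le i})$ is the pullback of $\cO(-1)$ from the blowup of the single ideal $(x,f_1\cdots f_i)$. This blowup is a closed subscheme of $\PP^1_R$ with rational singularities. So $\cO_Y(D_{\le i})$ has globally generated dual and vanishing $H^1$. By (a), it corresponds to a projective $\Lambda$-module $P_i$, and $\cO_{Y^+}(D_{\le i})$ corresponds to the same module.

Put $B_i=B/(f_i)$. On $Y$ and on $Y^+$ the quotients $\cO(D_{\le i})/\cO(D_{\le i-1})$ are line bundles on $D_i$; denote them by $\cQ_i$ and $\cQ_i^+$. Both correspond to the equivariant $(B_i,\Lambda)$-bimodule $P_i/P_{i-1}$. Therefore the functors
\[
K_i=-\otimes^{\mathbf L}_{B_i}\cQ_i,\qquad K_i^+=-\otimes^{\mathbf L}_{B_i}\cQ_i^+
\]
on the derived category of equivariant $B_i$-modules satisfy
\begin{equation}\label{eq:K}
\Phi\circ K_i\cong K_i^+.
\end{equation}

We compute $K_i(F)$ in the charts.
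\begin{itemize}
\item If $l<i$, then $D_i\cap U_l$ is empty, so $K_i(F)|_{U_l}=0$.
\item If $l>i$, then $D_i\cap U_l=\{f_i=0\}$. As $U_l$ is flat over $B$, the restriction $K_i(F)|_{U_l}$ is, up to a twist, the pullback of $F$ viewed as a complex of $B$-modules. It is perfect, because $B$ is regular.
\item If $l=i$, then $D_i\cap U_i=\{u_i=f_i=0\}$. Up to a character, $K_i(F)|_{U_i}$ is obtained by flat pullback to this divisor followed by pushforward.
\end{itemize}
The functor in the last case is the Kn\"orrer functor. It induces an equivalence between the singularity categories of $B_i$ and of the germ $u_iv_i=f_i$ (\cite{Kn}, \cite[Theorem~2.1]{O04}). The same holds equivariantly, since taking $G$-invariants is exact and each equivariant object is a summand of an induced one.

Thus $K_i$ identifies the equivariant singularity category of $B_i$ with the summand belonging to the origin of $U_i$. The same computation on $Y^+$ shows that, on singularity categories, $K_i^+\cong\varphi_{i*}K_i$ up to a character. The assertion follows from~\eqref{eq:K}.
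\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:flop}}]
We match the singular points of $X$ and $X^+$, together with their formal germs, as follows. Away from the flopping curves we use the flop itself. Over a point of $W$ satisfying (I) we use $j$. Over the remaining points we use the $\varphi_i$. By Propositions~\ref{prop:double} and~\ref{prop:cA}, the functor $\Phi$ satisfies the hypothesis of Proposition~\ref{prop:lift}, which gives the required equivalence.
\end{proof}

\begin{remark}\label{rem:typeA}
Suppose $X$ has type $\mathrm A$. The blowup of a point $xy=z^2+w^k$ has an irreducible quadric as its exceptional divisor, has discrepancy one, and replaces $k$ by $k-2$. So it is a $w$-morphism, and $\cD(X)$ is well defined. The resulting resolution is preserved by isomorphisms of formal germs. Hence any flop $X^+$ has type $\mathrm A$, and there is an equivalence $\widetilde\Phi\colon\cD(X)\to\cD(X^+)$ with $\widetilde\Phi\pi^*\cong\pi^*\Phi$.
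\end{remark}

\section{The Gorenstein minimal model program}\label{sec:mmp}

In this section we prove Theorem~\ref{thm:mmp}. The main case is the contraction of a divisor onto a singular curve. We omit $\pi^*$ from the notation.

\begin{proposition}\label{prop:curve}
Let $Z$ be a projective threefold of type $\mathrm A$. Let $\Gamma$ be an integral curve in the smooth locus of $Z$ whose singularities are planar double points, and put $X=\Bl_\Gamma Z$. Then $X$ has type $\mathrm A$ and
\[
\cD(X)=\langle\cR,\cD(Z)\rangle,
\]
where the embedding of $\cD(Z)$ extends the pullback of perfect complexes. The category $\cR$ decomposes into the derived category of the normalization of $\Gamma$ and $\delta(\Gamma)$ exceptional objects, where $\delta(\Gamma)$ is the difference between the arithmetic and the geometric genus.
\end{proposition}

\begin{proof}
At a singular point, $\Gamma$ is formally given by $x=f=0$ with $f=z^2+w^k$. Over this point $X$ has the single singular point $xy=f$, so $X$ has type $\mathrm A$.

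We argue by induction on $\delta(\Gamma)$. If $\Gamma$ is smooth, apply the blowup formula~\cite{O92} to the resolutions of $X$ and $Z$. The objects $\cE_i$ are supported away from $\Gamma$, so they are orthogonal to $\bD(\Gamma)$ on both sides, and the assertion follows.

Now let $p\in\Gamma$ be a singular point. Let $Z'=\Bl_pZ$, with exceptional plane $F$, and let $\Gamma'\subset Z'$ be the strict transform of $\Gamma$. Then $\delta(\Gamma')=\delta(\Gamma)-1$. Put $Y'=\Bl_{\Gamma'}Z'$. The induction hypothesis and the blowup formula for $Z'\to Z$ give
\begin{equation}\label{eq:Yprime}
\cD(Y')=\langle\cR',\cO_F(2F),\cO_F(F),\cD(Z)\rangle,
\end{equation}
where $F$ now denotes the preimage of the plane in $Y'$. Let $Y$ be the blowup of the singular point of $X$ over $p$, with exceptional divisor $E$. By construction,
\begin{equation}\label{eq:Y}
\cD(Y)=\langle\cO_E(E),\cD(X)\rangle.
\end{equation}

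We claim that $Y'\dashrightarrow Y$ is a flop. Let $I=I_\Gamma\cap\mathfrak m_p^2$, which near $p$ is $(x^2,xz,xw,f)$, and let $W=\Bl_IZ$. On $Z'$, the ideal $I$ becomes $I_{\Gamma'}$ times an invertible ideal. On $X$, it becomes the ideal of the singular point over $p$ times an invertible ideal. Therefore $Y'$ and $Y$ are the blowups of $W$ in $\mathfrak m_p\cO_W$ and $I_\Gamma\cO_W$, respectively.

Both ideals are invertible in the charts where $I$ is generated by $x^2$, $xz$, or $xw$. In the remaining chart put $a=xz/f$ and $b=xw/f$. Then $x=za+w^{k-1}b$ and $x^2/f=a^2+w^{k-2}b^2$, so the chart is the node $aw=bz$. The two ideals become $(z,w)$ and, up to a principal fractional ideal, $(a,z)$. Thus $Y'$ and $Y$ are the two small resolutions of this node. The divisor $F$ has degree $-1$ on the flopping curve, and its strict transform is $E$.

By \S\ref{ss:functor}(a), the flop functor takes the morphism $\cO_{Y'}\to\cO_{Y'}(F)$ to $\cO_Y\to\cO_Y(E)$. So the equivalence $\cD(Y')\simeq\cD(Y)$ of Remark~\ref{rem:typeA} takes $\cO_F(F)$ to $\cO_E(E)$. By $\Perf(W)$-linearity it also preserves pullbacks of perfect complexes from $Z$. In~\eqref{eq:Yprime}, mutate $\langle\cR',\cO_F(2F)\rangle$ to the right through $\cO_F(F)$. Comparing with~\eqref{eq:Y}, we obtain $\cD(X)=\langle\cR,\cD(Z)\rangle$ with $\cR\simeq\langle\cR',\cO_F(2F)\rangle$.
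\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:mmp}}]
We have $\cD(X_0)=\bD(X)$. Assume that $X_i$ has type $\mathrm A$. If the next step is a flop, we apply Remark~\ref{rem:typeA}.

Otherwise we use Cutkosky's classification of extremal contractions of $\QQ$-factorial Gorenstein terminal threefolds~\cite[Theorems~4 and~5]{Cu}. Since $X_{i+1}$ is Gorenstein, $X_i\to X_{i+1}$ is the blowup of one of the following:
\begin{itemize}
\item a smooth point;
\item a point $xy=z^2+w^k$ with $k\ge2$;
\item an integral locally complete intersection curve $\Gamma$ in the smooth locus.
\end{itemize}
In each case $X_{i+1}$ has type $\mathrm A$. In the first case, the blowup formula shows that $\cD(X_i)$ consists of two exceptional objects and $\cD(X_{i+1})$. In the second, it consists of one exceptional object and $\cD(X_{i+1})$, by construction.

In the third case $\Gamma$ is planar, for otherwise $X_i$ would be singular along a fiber. A point $x=f(z,w)=0$ of $\Gamma$ gives the point $xy=f(z,w)$ of $X_i$. As $X_i$ has type $\mathrm A$, the multiplicity of $f$ is at most two, so Proposition~\ref{prop:curve} applies. The theorem follows by induction on $i$.
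\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:griffiths}}]
Gorenstein terminal threefolds have no flipping contractions~\cite{Cu}, so Theorem~\ref{thm:mmp} applies to both minimal model programs. The two minimal models are connected by flops~\cite{Ko89}, so their categories are equivalent by Remark~\ref{rem:typeA}.
\end{proof}

\end{document}
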